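\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{intrormk}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Complements on log canonical $3$-folds without gluing}
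\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filipazzi, Moraga and Xu proved that a log canonical $3$-fold with a $\qq$-complement has a complement of bounded index. We give a short proof of their theorem. Anti-pluricanonical sections are functions on the total space of a $\qq$-line bundle, and this allows us to extend a complement directly from one minimal log canonical center. No non-normal pair enters the argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $n$-complement of a pair $(X,B)$ is a boundary $B^+\geq B$ such that $(X,B^+)$ is log canonical and $n(K_X+B^+)\sim 0$. The notion comes from Shokurov's work on flips \cite{Sho92}, and the basic problem is to bound $n$ in terms of the dimension and the coefficients. Shokurov and Prokhorov studied surfaces and set up an inductive approach \cite{Sho00,PS09}. Birkar solved the problem for varieties of Fano type \cite{Bir19}. Outside that class, Xu treated log canonical Fano $3$-folds \cite{Xu19}, and Filipazzi, Moraga and Xu then proved the following theorem \cite[Theorem 1]{FMX}.

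\begin{introthm}\label{thm:main}
Fix a set $\Lambda\subset\qq$ that satisfies the descending chain condition and has only rational accumulation points. There is a positive integer $n=n(\Lambda)$ with the following property. Suppose that $X\to T$ is a contraction of normal quasi-projective varieties, that $t\in T$, and that
\begin{itemize}
\item $(X,B)$ is a log canonical pair of dimension at most three;
\item every coefficient of $B$ lies in $\Lambda$; and
\item $(X,B)$ has a $\qq$-complement over $t$.
\end{itemize}
Then, over a neighborhood of $t$, there is a divisor $0\leq\Gamma\sim_T-n(K_X+B)$ with $(X,B+\Gamma/n)$ log canonical.
\end{introthm}

The hardest case in \cite{FMX} is that of a log Fano pair which is not klt. There, complements are built on all the components of the reduced boundary of a dlt model, matched along the double curves, glued by an effective form of Koll\'ar's gluing theory, and lifted by an injectivity theorem. Fibrations need a separate case analysis, and surfaces a separate theory. The later work of Chen, Han and Xue on real coefficients \cite{CHX} assumes that $X$ is of klt Calabi--Yau type in dimension three, and it draws on \cite{FMX}.

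We replace most of this with one extension theorem, valid in every dimension. For a pair $(X,B)$ and a fixed positive integer $n$, put
\[
R_X=\bigoplus_{m\geq 0}H^0\bigl(X,\oo_X(\lfloor -mn(K_X+B)\rfloor)\bigr).
\]
A nonzero $s\in R_X$ of degree $m>0$ defines a divisor $D_s\geq 0$ with $mn(K_X+B+D_s)\sim 0$. We call $s$ a complement when $B+D_s$ is one.

\begin{introthm}\label{thm:lift}
Let $(X,B)$ be a dlt pair with $-(K_X+B)$ semiample, and let $X\to T$ be a contraction onto an affine variety. Let $V$ be a minimal log canonical center contained in the fiber over a closed point $t$, and let $(V,B_V)$ be the pair given by adjunction. Fix an even $n$ such that $nB$ is integral and $R_V$ is nonzero in degree one.
\begin{enumerate}
\item The image of $R_X\to R_V$ is $R_V^G$ for a finite group $G$ of graded automorphisms of $R_V$. Each element of $G$ is the pull-back by a birational self-map of $V$. If $V$ is a divisor, then $|G|\leq 2$.
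\item If a homogeneous $s\in R_X$ restricts to a complement of $(V,B_V)$, then $s$ is a complement of $(X,B)$ over $t$.
\end{enumerate}
\end{introthm}

On a $3$-fold, $V$ is a point, a curve or a divisor, and in each case invariant complements are easy to find. The first two cases do not involve $\dim X$, which gives the following by-product. Results of this kind for Calabi--Yau pairs and Fano varieties are in \cite{FMM25,FFMP25}.

\begin{introcor}\label{cor}
Let $(X,B)$ be a dlt pair with $pB$ integral, and let $X\to T$ be a contraction with $-(K_X+B)$ semiample over $T$. If the fiber over a closed point $t$ contains a log canonical center of dimension at most one, then $(X,B)$ has an $n$-complement over $t$, where $n$ depends only on $p$.
\end{introcor}

\begin{intrormk}
We quote three kinds of boundedness results, all of which \cite{FMX} also uses: the ACC theorems, Birkar's theorem for projective varieties of Fano type, and the bound on the index of projective klt Calabi--Yau pairs of dimension at most three. We quote no result on relative complements, on complements of surfaces or of log canonical Fano varieties, or on the index of non-klt pairs. Nor do we quote an effective canonical bundle formula.
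\end{intrormk}

\subsection*{Sources of the ideas}
Theorem \ref{thm:lift} rests on Koll\'ar's theory of $\pp^1$-links, and Lemma \ref{lem:functions} is his Galois argument \cite[Lemma 20]{Kol16} with the residue of a form carried along. The papers \cite{Xu19,FMX} use his Galois property to match complements along curves. Our new step is to apply the theory to $\Spec R_X$, where the normality of minimal centers does both the gluing and the lifting. This is analogous to Fujino's use of the index one cover \cite{Fuj01}; total spaces of line bundles also occur in the gluing argument of \cite{HX13}.

Section \ref{sec:klt} adapts \cite[Propositions 6.3 and 6.5]{Bir19}; compare \cite[Proposition 3.1]{CHL24}. Denominators of moduli parts have recently been bounded in all dimensions (see \cite[Theorem 1.6]{HLS26} and its references), but we do not need this. Section \ref{sec:proof} merges the minimal model program used in \cite{FMX} with the rounding of coefficients of \cite[Lemma 3.2]{FM20}.

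\section{Sketch of the proof}

The proof of Theorem \ref{thm:main} is an induction on the dimension, in three steps.
\begin{enumerate}
\item One run of the minimal model program reduces us to a dlt pair with coefficients in a finite set and $-(K_X+B)$ semiample. If $\dim T>0$, we can also place a log canonical center in the fiber over $t$ (\S\ref{sec:proof}).
\item If there is such a center, we take an invariant complement on a minimal one and extend it by Theorem \ref{thm:lift} (\S\ref{sec:nonklt}). This settles every case with $\dim T>0$.
\item Otherwise $(X,B)$ is projective and klt. If $K_X+B\sim_\qq0$, its index is known to be bounded. If not, step (2) bounds the denominators in the canonical bundle formula for the fibration defined by $-(K_X+B)$. The base is of Fano type, and we pull back a complement from it (\S\ref{sec:klt}).
\end{enumerate}

For Theorem \ref{thm:lift}, we view $R_X$ as the ring of functions on the total space $Y$ of a $\qq$-line bundle over $X$. A tautological pluricanonical form makes $Y$ log Calabi--Yau. The preimage $S$ of $V$ is a minimal log canonical center, so its image in $\Spec R_X$ is normal. Hence a function on $S$ extends to $Y$ as soon as it is constant on the general fibers of $S\to\Spec R_X$. The components of such a fiber are joined by $\pp^1$-links, and these produce the group $G$.

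\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic zero. Results stated over $\mathbb C$ apply by the Lefschetz principle.

\subsection{Pairs}
Our terminology is that of \cite{KM98,Kol13}. Varieties are quasi-projective, divisors have rational coefficients, and $\oo(X)=H^0(X,\oo_X)$. A \emph{contraction} is a projective morphism $f\colon X\to T$ of normal varieties with $f_*\oo_X=\oo_T$. We write $a_E(X,B)$ for the log discrepancy and lc for log canonical. An lc center is \emph{minimal} if it contains no other lc center. A pair is dlt if it is lc and has simple normal crossings at the generic point of every lc center.

Every lc pair has a $\qq$-factorial dlt modification \cite[Theorem 3.1]{KK10}. For a $\qq$-factorial dlt pair of dimension at most three that is projective over a base, the minimal model program (MMP) terminates. It ends with a Mori fiber space or with a model whose log canonical divisor is semiample over the base \cite{Sho96,KMM94,Fuj00}.

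\subsection{Complements}
An \emph{$n$-form} on a normal variety $X$ is a nonzero rational section $\omega$ of $\omega_X^{\otimes n}$. For a prime divisor $E$ over $X$, set
\[
B_\omega=-\tfrac1n\dv\omega,\qquad a_E(\omega)=a_E(X,B_\omega)=1+\tfrac1n\ord_E\omega .
\]
The number $a_E(\omega)$ does not depend on the birational model. Given a contraction $X\to T$, we call $\omega$, or $B_\omega$, an \emph{$n$-complement} of $(X,B)$ over $t\in T$ if, after shrinking $T$ around $t$,
\[
B_\omega\geq B\qquad\text{and}\qquad a_E(\omega)\geq0\ \text{ for all }E.
\]
Then $\Gamma=n(B_\omega-B)$ is as in Theorem \ref{thm:main}. A \emph{$\qq$-complement} is an $n$-complement for some $n$. Taking powers of $\omega$, we may replace $n$ with any multiple.

A nonzero rational section $s$ of $\omega_X^{\otimes -n}$ has a dual $n$-form $\omega_s$. The nonzero elements of $R_X$ of degree $m>0$ are the rational sections $s$ of $\omega_X^{\otimes-mn}$ with $D_s=B_{\omega_s}-B\geq0$.

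\subsection{Adjunction}\label{ss:adj}
Let $V$ be an lc center of a dlt pair $(X,B)$. Then $V$ is normal and carries a dlt pair $(V,B_V)$, which is klt if $V$ is minimal. For even $n$, the Poincar\'e residue $\Res_V$ of $n$-forms with logarithmic poles is well defined. For sufficiently divisible $n$ it gives an isomorphism
\[
\oo_X(n(K_X+B))|_V\simeq\oo_V(n(K_V+B_V));
\]
see \cite[\S4.2]{Kol13}. Dually we get a restriction $R_X\to R_V$ for every even $n$, since membership in $R_V$ can be tested on a power.

Let $D\geq0$ be a $\qq$-Cartier divisor that does not contain $V$. If $(V,B_V+D|_V)$ is lc, then $(X,B+D)$ is lc near $V$. This is inversion of adjunction \cite{Kaw07}, applied one divisor at a time.

For a positive integer $p$, let
\[
\Phi_p=\Bigl\{1-\frac{j}{pm}\ \Big|\ j,m\in\zz,\ 0\leq j\leq p,\ m\geq1\Bigr\}.
\]
This set satisfies the descending chain condition (DCC), and its only accumulation point is $1$. It is closed under sums that do not exceed $1$, and under $b\mapsto 1-(1-b)/e$ for integers $e\geq1$. By the formula for the different \cite[Corollary 3.10]{Sho92}, if $pB$ is integral, then $B_V$ has coefficients in $\Phi_p$.

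\subsection{Minimal log canonical centers}
The following standard facts hold in every dimension.

\begin{theorem}\label{thm:centers}
Let $h\colon Y\to U$ be a contraction, let $(Y,\Delta)$ be an lc pair with $K_Y+\Delta\sim_\qq0$, and let $S$ be a minimal lc center.
\begin{enumerate}
\item If $S'$ is an lc center and $h(S)\cap h(S')\neq\emptyset$, then $h(S)\subset h(S')$.
\item The variety $h(S)$ is normal.
\item Suppose that $(Y,\Delta)$ is dlt and that $\Delta=B_\Omega$ for an $n$-form $\Omega$ with $n$ even. If $S'$ is a minimal lc center with $h(S')=h(S)$, there is a birational map $g\colon S'\dashrightarrow S$ over $U$ with $g^*\Res_S\Omega=\Res_{S'}\Omega$. If $S$ is a divisor, there is at most one such $S'\neq S$.
\end{enumerate}
\end{theorem}

Part (1) is a special case of \cite[Theorem 1.7]{KK10}. It shows that $h(S)$ is minimal among the images of lc centers, so (2) is \cite[Proposition 4.8]{Amb03}; see also \cite[Proposition 5.7]{KK10}. Part (3) is \cite[Theorem 10 and Proposition 14]{Kol16}, where $g$ is a composition of $\pp^1$-links. A link between two divisors is $Y$ itself, and a link has exactly two lc places \cite[Definition 9]{Kol16}. This gives the last assertion.

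\subsection{Canonical bundle formula}\label{ss:cbf}
Let $(X,B)$ be a projective klt pair, and let $f\colon X\to Z$ be a contraction with $K_X+B\sim_\qq f^*L$. A prime divisor $E$ over $X$ either dominates $Z$ or \emph{lies above} a prime divisor $P$ over $Z$. The latter means that $\ord_E|_{k(Z)}=m_E\ord_P$ for an integer $m_E\geq1$. The log canonical threshold over the generic point of $P$ is
\[
c_P=\min_{E\text{ above }P}\ a_E(X,B)/m_E>0 .
\]
On each birational model $\sigma\colon Z'\to Z$, put
\[
B_{Z'}=\sum_{P\subset Z'}(1-c_P)P,\qquad \bM_{Z'}=\sigma^*L-K_{Z'}-B_{Z'} .
\]

\begin{theorem}[{\cite[Theorem 0.2]{Amb04}, \cite[Theorem 0.2]{Amb05}}]\label{thm:cbf}
On some resolution $Z'$, the divisor $\bM_{Z'}$ is nef and pulls back to $\bM_{Z''}$ on every higher model $Z''$. Thus $(Z,B_Z,\bM)$ is a generalized pair with log discrepancies $c_P$. Moreover, $L\sim_\qq K_Z+\Theta$ for some klt pair $(Z,\Theta)$.
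\end{theorem}

\subsection{Boundedness results}

\begin{theorem}[{\cite[Theorem 1.10]{Bir19}}]\label{thm:birkar}
Given $d$ and $q$, there is an $n$ with the following property. Let $(Z,B_Z,\bM)$ be a projective generalized lc pair of dimension at most $d$. Suppose that $Z$ is of Fano type, $B_Z$ has coefficients in $\Phi_q$, $q\bM$ is b-Cartier, and $-(K_Z+B_Z+\bM_Z)$ is nef. Then there is a divisor $D\geq0$ such that $(Z,B_Z+D,\bM)$ is generalized lc and $n(K_Z+B_Z+D+\bM_Z)\sim0$.
\end{theorem}

The next result was completed by Jiang and by Xu, after work of Kawamata and Morrison.

\begin{theorem}[{see \cite[Corollary 1.6]{JL21}}]\label{thm:index}
Given $p$, there is an $n$ such that $n(K_X+B)\sim0$ for every projective klt pair of dimension at most three with $pB$ integral and $K_X+B\sim_\qq0$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1 and 1.5]{HMX14}}]\label{thm:acc}
Consider the lc pairs of dimension at most $d$ with coefficients in a fixed DCC set. Their log canonical thresholds with respect to reduced $\qq$-Cartier divisors satisfy the ascending chain condition (ACC). Those pairs that are projective with numerically trivial log canonical divisor have coefficients in a fixed finite set.
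\end{theorem}

\section{Examples}

Two familiar surfaces explain the shape of Theorem \ref{thm:lift}. They are not used in the proofs.

\begin{example}
The group $G$ cannot be omitted. Let $X$ be the quotient of $\pp^1\times\pp^1$ by $(x,y)\mapsto(-x,1/y)$, and let $B=V\simeq\pp^1$ be the image of $\pp^1\times\{0,\infty\}$. For even $n$, the image of $R_X$ in $R_V$ consists of the sections invariant under $x\mapsto-x$.
\end{example}

\begin{example}
Semiample cannot be weakened to nef. Let $X$ be the ruled surface given by the non-split extension of $\oo_C$ by $\oo_C$ on an elliptic curve $C$, and let $B=V$ be its section with $V^2=0$. Then $-(K_X+B)\sim V$ is nef, but $|mV|=\{mV\}$ for all $m>0$. So $R_X\to R_V$ is zero in positive degrees.
\end{example}

\section{Lifting complements from minimal centers}

This section contains the proof of Theorem \ref{thm:lift}. We first extend functions on a log Calabi--Yau pair, and then turn sections into functions.

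\begin{lemma}\label{lem:functions}
Let $h\colon Y\to U$ be a contraction with $U$ affine. Let $\Omega$ be an $n$-form, with $n$ even, such that $(Y,B_\Omega)$ is a dlt pair, and let $S$ be a minimal lc center. Then the image of $\oo(Y)\to\oo(S)$ is $\oo(S)^G$ for a finite group $G$ of automorphisms of $\oo(S)$. Each element of $G$ is induced by a birational self-map of $S$ that preserves $\Res_S\Omega$. If $S$ is a divisor, then $|G|\leq2$.
\end{lemma}

\begin{proof}
Put $W=h(S)$ and $F=k(W)$, and let $K$ be the algebraic closure of $F$ in $k(S)$. The image of $\oo(Y)=\oo(U)$ is $\oo(W)$, and $\oo(S)$ is the integral closure of $\oo(W)$ in $K$. By Theorem \ref{thm:centers}(2), $\oo(W)=\oo(S)\cap F$. So it is enough to show that $K/F$ is Galois and that its group $G$ has the stated properties.

Choose an \'etale morphism $U'\to U$, with $U'$ connected, and a point $u'$ above the generic point of $W$ with $k(u')=K$. The base change $Y'\to U'$ is a contraction, and the pull-back of $\Omega$ defines a dlt pair on $Y'$. Write $K\otimes_Fk(u')=\prod K_i$ as a product of fields. The components $S_i$ of the preimage of $S$ that meet the fiber over $u'$ have function fields $k(S)\otimes_KK_i$. They are minimal lc centers, and each has image $\overline{\{u'\}}$.

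By Theorem \ref{thm:centers}(3), the fields $k(S_i)$ are isomorphic over $k(u')$. The algebraic closure of $k(u')$ in $k(S_i)$ is $K_i$, so all the $K_i$ have the same degree over $k(u')$. The diagonal factor has degree one. Hence $K\otimes_FK$ splits completely, and $K/F$ is Galois.

The components are now indexed by $\gamma\in G$. Each $S_\gamma$ projects birationally to $S$, and $k(u')=K$ embeds in $k(S_\gamma)=k(S)$ through $\gamma$. The map $S_\gamma\dashrightarrow S_{\mathrm{id}}$ of Theorem \ref{thm:centers}(3) is therefore a birational self-map of $S$ that induces $\gamma$ on $K$. It preserves $\Res_S\Omega$, because residues commute with \'etale pull-back. If $S$ is a divisor, there are at most two $S_\gamma$.
\end{proof}

For the rest of the section we work under the hypotheses of Theorem \ref{thm:lift}. Put $A=-n(K_X+B)$, an integral $\qq$-Cartier divisor, and let
\[
\pi\colon Y=\Spec_X\bigoplus_{m\geq0}\oo_X(mA)\longrightarrow X .
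\]
Then $\oo(Y)=R_X$. Let $X_0\simeq X$ be the zero section, and let $S=\pi^{-1}(V)$ with its reduced structure. Over the smooth locus of $X$, the map $\pi$ is a line bundle. We pull back divisors there and take closures. If $\omega=\phi\,\eta^{\otimes n}$ for a function $\phi$ and a top form $\eta$, we write $\omega\wedge(d\log s)^n$ for $\phi\,(\eta\wedge ds/s)^{\otimes n}$.

\begin{lemma}\label{lem:cone}
The following statements hold.
\begin{enumerate}
\item $Y$ is normal, and $h\colon Y\to U=\Spec R_X$ is a contraction.
\item If $(X,\Theta)$ is lc and $0\leq a<1$, then $(Y,\pi^*\Theta+aX_0)$ is lc, and its lc centers are the preimages of those of $(X,\Theta)$. It is dlt if $(X,\Theta)$ is dlt.
\item There is an $n$-form $\Omega$ on $Y$ with $B_\Omega=\pi^*B+(1-\frac1n)X_0$.
\item $\oo(S)=R_V$. For every nonzero $s\in R_V$ of degree one, we have $k(S)=k(V)(s)$ and
\begin{equation}\label{eq:res}
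\Res_S\Omega=s\cdot\omega_s\wedge(d\log s)^n .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Locally on $X$, let $X'\to X$ be the index one cover of $A$ \cite[Definition 5.19]{KM98}. The pull-back of $A$ is trivial, and $Y$ is the quotient of $X'\times\aff^1$ by the covering group. So $Y$ is normal. The maps $X'\to X$ and $X'\times\aff^1\to Y$ are \'etale in codimension one. Under such maps, log discrepancies are multiplied by ramification indices \cite[proof of Proposition 5.20]{KM98}. Thus the first claim of (2) reduces to the product of an lc pair with $(\aff^1,a\{0\})$, where it is clear on a log resolution. The dlt claim follows, since $\pi$ is then a line bundle over the generic point of each lc center.

Choose $r$ such that $rA$ is Cartier and generated by global sections, say $N$ of them. Then $Y$ is finite over the line bundle $Y_r=\Spec_X\bigoplus_m\oo_X(mrA)$, which is closed in $X\times\aff^N$. So $Y\to T\times\aff^N$ is projective, and $h$ is the contraction in its Stein factorization. This proves (1).

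A nonzero rational section $s$ of $\oo_X(A)$ is also a rational function on $Y$. Set
\[
\Omega=s\cdot\omega_s\wedge(d\log s)^n .
\]
Replacing $s$ with $\phi s$, for $\phi\in k(X)^*$, does not change $\Omega$. Indeed, $\omega_{\phi s}=\phi^{-1}\omega_s$, and the wedge of $d\phi$ with a top form of $X$ is zero. Near a smooth point of $X$, take for $s$ a generator of $\oo_X(A)$. Then $\dv\omega_s=-nB$, and $s$ is a fiber coordinate. Hence $\dv\Omega=-n\pi^*B-(n-1)X_0$, which is (3).

The same choice at the generic point of $V$ gives $k(S)=k(V)(s)$ and \eqref{eq:res} for one rational section $s$ of $\omega_V^{\otimes-n}$. As above, they then hold for all such sections. By (2), $S$ is an lc center of a dlt pair, so it is normal. It is finite over $Y_r|_V$, so a homogeneous rational function on $S$ is regular if and only if its $r$-th power is regular on $Y_r|_V$. For $r$ sufficiently divisible, this holds exactly when the function lies in $R_V$, by \S\ref{ss:adj}. Since the action of $\mathbb G_m$ on the fibers grades $\oo(S)$, we get (4).
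\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
By Lemma \ref{lem:cone}, $(Y,B_\Omega)$ is dlt and $S$ is a minimal lc center. So Lemma \ref{lem:functions} shows that the image of $R_X$ is $R_V^G$ for a finite group $G$, with $|G|\leq2$ if $V$ is a divisor.

\smallskip
\textbf{Step 1:} The group $G$ preserves the grading.

It is the group of all automorphisms of $R_V$ that fix the image of $R_X$ pointwise. That image is a graded subring, so the action of $k^*$ on $R_V$ normalizes $G$. The resulting homomorphism $k^*\to\Aut(G)$ is trivial, as $k^*$ is divisible and $\Aut(G)$ is finite. So $G$ commutes with $k^*$.

\smallskip
\textbf{Step 2:} Every $\gamma\in G$ comes from a birational self-map of $V$.

Let $g$ be a birational self-map of $S$ that induces $\gamma$ and preserves $\Res_S\Omega$. Take a nonzero $s\in R_V$ of degree one, and put $s'=\gamma(s)$. Identify $S$ birationally with $V\times\aff^1$, using the coordinate $s'$ on the source of $g$ and $s$ on its target. Since $g^*s=s'$, we have $g(v,z)=(g_z(v),z)$, and $g_z$ is a birational self-map of $V$ for general $z\in k$.

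Applying \eqref{eq:res} to both $s$ and $s'$ gives $g_z^*\omega_s=\omega_{s'}$. In other words, $g_z^*s=s'$ as sections of $\omega_V^{\otimes-n}$. If $u\in R_V$ has degree $m$, then $u/s^m$ and $g^*(u/s^m)=\gamma(u)/s'^m$ both lie in $k(V)$. Therefore $g_z^*(u/s^m)=\gamma(u)/s'^m$, and $g_z^*u=\gamma(u)$. This proves (1).

\smallskip
\textbf{Step 3:} An extension of a complement is a complement.

Let $s$ be as in (2), of degree $m$, and put $D=D_s$. By inversion of adjunction, $(X,B+D)$ is lc near $V$. Suppose that it is not lc near the fiber $X_t$. Then the log canonical threshold $c$ of $D$ near $X_t$ is less than $1$. After shrinking $T$, the pair $(X,B+cD)$ is lc and has an lc center $C\subset\Supp D$ that meets $X_t$.

The center $V$ remains minimal for $(X,B+cD)$. Indeed, if $E$ has center in $V$, then
\[
a_E(X,B+cD)=(1-c)\,a_E(X,B)+c\,a_E(X,B+D)\geq(1-c)\,a_E(X,B).
\]
As a function on $Y$, $s$ has divisor $mn\,\pi^*D+mX_0$. Consider
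\[
\Delta=B_\Omega+\frac{c}{mn}\dv_Y(s)=\pi^*(B+cD)+\Bigl(1-\frac{1-c}{n}\Bigr)X_0 .
\]
We have $K_Y+\Delta\sim_\qq0$. By Lemma \ref{lem:cone}(2), $(Y,\Delta)$ is lc, $S$ is a minimal lc center, and $\pi^{-1}(C)$ is an lc center. Both centers meet the copy of $X_t$ in $X_0$. This copy is connected and proper, so $h$ maps it to a point. Theorem \ref{thm:centers}(1) now gives $h(S)\subset h(\pi^{-1}(C))$. But $s$ is a function on $U$ that vanishes on $h(\pi^{-1}(C))$, and $s|_V\neq0$. This is a contradiction.
\end{proof}

\section{Complements for non-klt pairs}\label{sec:nonklt}

We now carry out the inductive step when the fiber contains an lc center.

\begin{proposition}\label{prop:nonklt}
Let $d\leq3$, and assume Theorem \ref{thm:main} in dimensions less than $d$. Let $(X,B)$ be a dlt pair of dimension $d$ with $pB$ integral, and let $X\to T$ be a contraction with $-(K_X+B)$ semiample over $T$. Suppose that the fiber over a closed point $t$ contains an lc center. Then $(X,B)$ has a complement over $t$ whose index depends only on $p$.
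\end{proposition}

\begin{proof}
We may take $T$ affine. Let $n$ be a multiple of $12p$ for which Theorem \ref{thm:main} holds for $\Phi_p$ in dimensions less than $d$. Choose a minimal lc center $V$ in the fiber. The pair $(V,B_V)$ is projective and klt, with coefficients in $\Phi_p$. It has a $\qq$-complement because $-(K_V+B_V)$ is semiample. So it has an $n$-complement $s\in R_V$, of degree one.

Let $G$ be as in Theorem \ref{thm:lift}. It suffices to find a $G$-invariant complement in $R_V$ of degree one or two, since any homogeneous extension then gives a $2n$-complement of $(X,B)$ over $t$. As $d\leq3$ and $-(K_V+B_V)$ is nef, one of the following cases occurs.

\smallskip
\textbf{Case 1:} $V$ is a divisor.

Write $G=\{1,\gamma\}$, where possibly $\gamma=1$, and let $g$ be a birational self-map of $V$ inducing $\gamma$. The form $\omega_{\gamma(s)}=g^*\omega_s$ has nonnegative log discrepancies, because $g$ permutes the divisors over $V$. The log discrepancies of $\omega_s\otimes\omega_{\gamma(s)}$ are the averages of those of the two factors. So $s\cdot\gamma(s)$ is an invariant complement.

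\smallskip
\textbf{Case 2:} $V$ is a point or an elliptic curve.

Here $B_V=0$, and automorphisms of $V$ act on $H^0(V,\omega_V)$ by twelfth roots of unity. Since $12$ divides $n$, the section $s$ is invariant.

\smallskip
\textbf{Case 3:} $V\simeq\pp^1$.

Let $H$ be the group of automorphisms of $V$ that act on $R_V$ as elements of $G$. It surjects onto $G$. It preserves $B_V$, which is the infimum of the divisors $B_{\omega_u}$ for nonzero homogeneous $u\in R_V$ of positive degree.

The group $H$ is finite. If $\deg B_V<2$, then $V=\Proj R_V$, so $H\simeq G$. If $\deg B_V=2$, then the klt boundary $B_V$ has at least three points in its support.

Let $\rho\colon V\to V/H$ be the quotient. By the Hurwitz formula, $K_V+B_V=\rho^*(K_{V/H}+B')$. The coefficients of $B'$ have the form $1-(1-b)/e$ with $b\in\Phi_p$, so they lie in $\Phi_p$. As $-(K_{V/H}+B')$ is nef, the pair $(V/H,B')$ has an $n$-complement $\omega'$. Then $\rho^*\omega'$ is an $H$-invariant $n$-complement of $(V,B_V)$.
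\end{proof}

\section{Complements for projective klt pairs}\label{sec:klt}

The remaining case follows from the relative one through the canonical bundle formula.

\begin{proposition}\label{prop:klt}
Let $d\leq3$, and assume Theorem \ref{thm:main} in dimension $d$ whenever $\dim T>0$. Let $(X,B)$ be a projective klt pair of dimension $d$, with $pB$ integral and $-(K_X+B)$ semiample. Then $(X,B)$ has a complement whose index depends only on $p$.
\end{proposition}

\begin{proof}
Let $f\colon X\to Z$ be the contraction defined by $-(K_X+B)$. By Theorem \ref{thm:index}, we may assume $\dim Z>0$. Let $q$ be a multiple of $p$ for which the assumed case of Theorem \ref{thm:main} holds for the coefficient set $\frac1p\zz\cap[0,1]$.

Over the generic point of $Z$, the boundary $B$ is its own $\qq$-complement, so there is a $q$-complement $\omega$ over that point. On the generic fiber, $B_\omega-B$ is effective and $\qq$-linearly trivial, hence zero. So $B-B_\omega$ is vertical and $\qq$-linearly trivial over $Z$. A rational function with vertical divisor lies in $k(Z)$, and therefore
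\[
B=B_\omega+f^*L
\]
for a $\qq$-Cartier divisor $L$ on $Z$, with $-L$ ample. We use the notation of \S\ref{ss:cbf} for this $L$. For a prime divisor $P$ over $Z$, the displayed equality gives
\[
\mu_P:=c_P+\ord_PL=\min_{E\text{ above }P}\ a_E(\omega)/m_E .
\]

\textbf{Step 1:} The number $q\mu_P$ is an integer.

Take a resolution $Z'\to Z$ on which $P$ is a divisor. Take a log resolution $X_1$ of $(X,B)$ that maps to $Z'$ and also resolves the preimage of $P$. Let $B_1$ have coefficient one along the exceptional divisors and the components of that preimage, and let it agree with $B$ elsewhere. On the generic fiber over $Z'$, the divisor $K_{X_1}+B_1$ is the pull-back of $K_X+B$ plus an effective exceptional divisor. So it has Kodaira dimension zero there, and the sections of $q(K_{X_1}+B_1)$ on that fiber form the line $k(Z)\,\omega$.

Run an MMP over $Z'$ to reach $(X_2,B_2)$ with $K_{X_2}+B_2$ semiample over $Z'$. The MMP does not change the sections on the generic fiber. Hence the ample model is birational to $Z'$, and it equals $Z'$ near the generic point $\eta_P$ of $P$. Thus $K_{X_2}+B_2\sim_\qq0$ over a neighborhood of $\eta_P$, and $(X_2,B_2)$ has a $q$-complement $\omega'$ over $\eta_P$.

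As before, $B_{\omega'}=B_2$ on the generic fiber, so $\omega'=\phi\,\omega$ for some $\phi\in k(Z)^*$. We have $a_E(\omega')\geq0$ for all $E$ above $P$. Equality holds for those $E$ that are divisors on $X_2$, since they have coefficient one in $B_2$. Hence
\[
0=\min_{E\text{ above }P}\ a_E(\omega')/m_E=\mu_P+\tfrac1q\ord_P\phi .
\]

\textbf{Step 2:} The generalized pair $(Z,B_Z,\bM)$ satisfies the hypotheses of Theorem \ref{thm:birkar}.

By Theorem \ref{thm:cbf}, it is generalized klt and $Z$ is of Fano type. The coefficient of $\bM$ along $P$ is congruent to $\mu_P$ modulo $\zz$. So $q\bM$ is integral, and it is b-Cartier because it descends to a smooth model.

Let $P$ be a prime divisor on $Z$, and choose a prime divisor $E$ on $X$ above $P$. Then $m_E\ord_PL=\mult_E(B-B_\omega)\in\frac1q\zz$. By Step 1, $m_Ec_P\in\frac1q\zz$. Also $0<m_Ec_P\leq a_E(X,B)\leq1$. Hence $1-c_P\in\Phi_q$.

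\smallskip
\textbf{Step 3:} A complement on $Z$ pulls back to $X$.

Theorem \ref{thm:birkar} gives an integer $n$, depending only on $q$, and a divisor $D\geq0$ with $n(L+D)\sim0$ and $\ord_PD\leq c_P$ for every $P$ over $Z$. Put
\[
B^+=B+f^*D=B_\omega+f^*(L+D).
\]
Then $nq(K_X+B^+)\sim0$. If $E$ lies above $P$, then $a_E(X,B^+)=a_E(X,B)-m_E\ord_PD\geq0$. If $E$ dominates $Z$, then $a_E(X,B^+)=a_E(X,B)$. So $B^+$ is an $nq$-complement.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to reduce Theorem \ref{thm:main} to Propositions \ref{prop:nonklt} and \ref{prop:klt}. For a finite set $\Lambda_0\subset[0,1]$ containing $0$ and $1$, let $\overline b$ be the least element of $\Lambda_0$ with $\overline b\geq b$. For a boundary $B$, define $\overline B$ coefficientwise.

\begin{lemma}\label{lem:round}
Let $\Lambda\subset[0,1]\cap\qq$ be a compact DCC set containing $0$ and $1$. There is a finite set $\Lambda_0\subset\Lambda$, containing $0$ and $1$, such that the following holds for every $\qq$-factorial lc pair $(X,B)$ of dimension at most three with coefficients in $\Lambda$.
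\begin{enumerate}
\item The pair $(X,\overline B)$ is lc.
\item Let $X\to Z$ be a contraction of relative Picard number one with $\dim Z<\dim X$. If $-(K_X+B)$ is nef over $Z$, then so is $-(K_X+\overline B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider lc pairs $(X,\Theta+cP)$ of dimension at most three, where $\Theta$ has coefficients in $\Lambda$ and $P\neq0$ is reduced and shares no component with $\Theta$. Let $\Sigma$ be the set of the numbers $c$ that occur in one of two ways:
\begin{itemize}
\item $P$ is $\qq$-Cartier and $c$ is its log canonical threshold for $(X,\Theta)$; or
\item $X$ is projective and $K_X+\Theta+cP\equiv0$.
\end{itemize}
By Theorem \ref{thm:acc}, $\Sigma$ satisfies the ACC. For the second kind of number, note that adding an increasing sequence to $\Lambda$ leaves a DCC set.

For each $x\in\Lambda$, choose $\delta_x>0$ such that $(x-\delta_x,x)$ misses $\Sigma$ and $(x,x+\delta_x)$ misses $\Lambda$. Finitely many of the intervals $(x-\delta_x,x+\delta_x)$ cover $\Lambda$. Let $\Lambda_0$ consist of their centers together with $0$ and $1$. Every $b\in\Lambda$ lies in $(x-\delta_x,x]$ for some $x\in\Lambda_0$, so
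\begin{equation}\label{eq:gap}
[b,\overline b)\cap\Sigma=\emptyset .
\end{equation}

Now pass from $B$ to $\overline B$ by raising one coefficient at a time. If (1) fails, then at some stage a log canonical threshold lies in $[b,\overline b)$, against \eqref{eq:gap}. If (2) fails, then at some stage $K_X+\Theta+cP$ is numerically trivial over $Z$, with $c\in[b,\overline b)$ and $P$ ample over $Z$. This pair is lc by (1). Restricting it to a general fiber gives $c\in\Sigma$, again against \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $d=\dim X$, for all sets $\Lambda$ at once. The case $d=0$ is trivial. Replace $\Lambda$ with the closure of $(\Lambda\cap[0,1])\cup\{0,1\}$, which is a compact DCC set of rational numbers. Let $\Lambda_0$ be given by Lemma \ref{lem:round}, and let $p$ be a common denominator of $\Lambda_0$.

\smallskip
\textbf{Step 1:} We choose a $\qq$-complement and a dlt model.

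Shrink $T$ so that it is affine and there is an lc pair $(X,B^+)$ with $B^+\geq B$ and $K_X+B^+\sim_\qq0$. We may replace $t$ with a closed point of $\overline{\{t\}}$, since every neighborhood of that point contains $t$.

Suppose that $\dim T>0$, and let $c$ be the log canonical threshold of $\mathfrak m_t\oo_X$ for $(X,B^+)$. Take $N>c$ general linear combinations $\phi_1,\dots,\phi_N$ of generators of $\mathfrak m_t$, and add $\frac cN\sum\dv_X\phi_i$ to $B^+$. The result is still a $\qq$-complement, and it has an lc center in the fiber over $t$.

Let $(X_1,B_1^+)$ be a $\qq$-factorial dlt modification of $(X,B^+)$. Let $B_1\leq B_1^+$ have coefficient one along $\lfloor B_1^+\rfloor$, which contains all the exceptional divisors, and let it agree with $B$ elsewhere. Then $B_1$ has coefficients in $\Lambda$, the pairs $(X_1,B_1)$ and $(X_1,B_1^+)$ have the same lc places, and $a_E(X_1,B_1)\leq a_E(X,B)$ for all $E$.

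\smallskip
\textbf{Step 2:} We round the coefficients and run an MMP.

The divisor $B_1^+-\overline{B_1}$ is supported on the fractional part of $B_1^+$, which contains no lc center. So for a small rational $\epsilon>0$, the pair $(X_1,B_1^++\epsilon(B_1^+-\overline{B_1}))$ is dlt. Its log canonical divisor is $\qq$-linearly equivalent to $-\epsilon(K_{X_1}+\overline{B_1})$. Run its MMP over $T$. Call the last model $X_2$, and let $B_2$ and $B_2^+$ be the push-forwards of $B_1$ and $B_1^+$.

Since $K_{X_1}+B_1^+\sim_\qq0$, the pair $(X_2,B_2^+)$ is lc. Hence $(X_2,B_2)$ is lc, and so is $(X_2,\overline{B_2})$ by Lemma \ref{lem:round}(1). Suppose that the MMP ends with a Mori fiber space $X_2\to Z$. Then $K_{X_2}+\overline{B_2}$ is ample over $Z$, while $-(K_{X_2}+B_2)\sim_\qq B_2^+-B_2\geq0$ is nef over $Z$. This contradicts Lemma \ref{lem:round}(2). So $-(K_{X_2}+\overline{B_2})$ is semiample over $T$.

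Let $(X',B')$ be a dlt modification of $(X_2,\overline{B_2})$. Then $pB'$ is integral and $-(K_{X'}+B')$ is semiample over $T$. By the negativity lemma, an MMP for $-(K_{X_1}+\overline{B_1})$ does not increase the log discrepancies of $(X_1,\overline{B_1})$. Thus for every $E$,
\begin{equation}\label{eq:chain}
0\leq a_E(X',B')\leq a_E(X_1,\overline{B_1})\leq a_E(X_1,B_1)\leq a_E(X,B).
\end{equation}
In particular, if $\dim T>0$, then $(X',B')$ has an lc center in the fiber over $t$.

\smallskip
\textbf{Step 3:} We conclude.

An $n$-complement $\omega$ of $(X',B')$ over $t$ satisfies $0\leq a_E(\omega)\leq a_E(X',B')$ over a neighborhood of $t$. By \eqref{eq:chain}, it is also an $n$-complement of $(X,B)$ over $t$.

If $(X',B')$ has an lc center in the fiber over $t$, then Proposition \ref{prop:nonklt} provides such a complement with $n$ depending only on $p$. This proves the theorem in dimension $d$ whenever $\dim T>0$, for every $\Lambda$. In the remaining case, $T$ is a point and $(X',B')$ is klt, so Proposition \ref{prop:klt} applies. A common multiple of the indices obtained for $d\leq3$ depends only on $\Lambda$.
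\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Repeat the proof of Proposition \ref{prop:nonklt} with a minimal center $V$ of dimension at most one. It falls under Case 2 or Case 3. These cases use only Theorem \ref{thm:lift}, and Theorem \ref{thm:main} for $\Phi_p$ in dimension at most one.
\end{proof}

\end{document}
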